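\documentclass[leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{{\bar{\mathfrak{p}}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sLb}{\overline{\mathscr{L}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{epsthm}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

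\begin{document}
\title{The anticyclotomic $p$-adic $L$-function in the opposite critical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an imaginary quadratic field, $p$ an odd prime split in $M$, and $f$ an eigen-cusp form of weight $k\geq1$ and arbitrary level. The anticyclotomic $p$-adic $L$-function of Brako\v cevi\'c and Bertolini--Darmon--Prasanna interpolates square roots of central Rankin--Selberg $L$-values at characters of infinity type $(k+m,-m)$ with $m\geq0$. We extend the interpolation formula to $m\leq-k$, the other half of the characters of root number $+1$. Whenever the central value is non-zero, the $p$-adic $L$-value is its square root times explicit local factors and a $p$-adic regulator, as in Perrin-Riou's conjectures. No condition is placed on $f$ at $p$, on the conductor of the character at $p$, or on the residual representation.
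\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $M\subset\bar\Q$ is an imaginary quadratic field, and we assume that
\[\tag{ord} p\text{ is an odd prime which splits in }M.\]
Embeddings $\iota_\infty:\bar\Q\hookrightarrow\mathbb C$ and $\iota_p:\bar\Q\hookrightarrow\Cp$ are fixed. They determine a complex conjugation $c$, a factorization $p=\p\pb$, and a decomposition group $G_p\subset G_M$ at $\p$. The cyclotomic character $\cyc$ has Hodge--Tate weight $1$.

Let $f=\sum a_nq^n$ be a normalized cusp form of weight $k\ge1$, level $Np^r$ with $p\nmid N$, and nebentypus $\psi$, which is an eigenform of $T(n)$ for all $n$ prime to $p$. Let $\rho_f$ be the $p$-adic representation on which geometric Frobenius at $\ell\nmid Np$ has trace $a_\ell$. A $p$-adic character $\chi$ of $G_M$ is \emph{central} if $\chi\chi^c\det\rho_f=\cyc$. A central character is \emph{arithmetic of index} $m$ if it is de Rham of weight $-m$ at $\p$. It then has weight $k+m$ at $\pb$, so that $\chi^c$ has index
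\[m^*=-k-m.\]
For $V=\rho_f|_{G_M}\otimes\chi$, the number $L(V,0)$ is the central value of the Rankin--Selberg $L$-function of $f$ and $\chi$.

The main theorem of Brako\v cevi\'c \cite{Br} produces a bounded measure whose Mellin transform $\sL(f,\chi)$ is a function of central characters and satisfies
\begin{equation}\label{old}
\left(\frac{\sL(f,\chi)}{\Omega_p^{k+2m}}\right)^2=C(f,\chi)\,\Gamma(k+m)\Gamma(m+1)\,\frac{L(V,0)}{(\Omega_\infty^{k+2m})^2}\qquad\text{for }m\geq0 .
\end{equation}
Here $\Omega_p,\Omega_\infty$ are CM periods and $C(f,\chi)$ is an explicit product of local terms. Suppose that the measure is not zero. For $-k<m<0$ the root number is $-1$, so the central value vanishes. For $m\leq-k$ the root number is $+1$ again, but the construction of the measure says nothing about these characters.

Our goal is to evaluate the same measure at them. Let $m\le -k$ and $L(V,0)\neq0$. We show that the Bloch--Kato Selmer group of $V$ vanishes. There is then a unique scalar $\Reg(V)$ such that
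\[\log_\p y=\Reg(V)\cdot\exp^*_\pb y\qquad\text{for all }y\in H^1(M,V),\]
and we prove (see the Main Theorem in Section \ref{sec:main}) that
\begin{equation}\label{new}
\left(\frac{\sL(f,\chi)}{\Omega_p^{k+2m^*}}\right)^2=\Reg(V)^2\,\frac{\gamma(V)^2\,C(f,\chi^c)}{\Gamma(k+m^*)\Gamma(m^*+1)}\,\frac{L(V,0)}{(\Omega_\infty^{k+2m^*})^2}\qquad\text{for }m\leq-k ,
\end{equation}
where $\gamma(V)$ is the local gamma factor at $\p$. If instead $L(V,0)=0$ and $f$ has no complex multiplication by $M$, we show that $\sL(f,\chi)=0$ unless the Selmer group has dimension exactly $2$.

Formula (\ref{old}) was found independently by Bertolini, Darmon and Prasanna \cite{BDP}. It has been extended to totally real fields by Hsieh \cite{Hs}, to Shimura curves by Liu, Zhang and Zhang \cite{LZZ}, and to non-split $p$ by Andreatta and Iovita \cite{AI} and by Fan and Wan \cite{FW}. These works treat $m\geq0$, and several of them also treat $-k<m<0$ by means of Heegner cycles. A formula like (\ref{new}) is what the conjectures of Perrin-Riou \cite{PR} lead one to expect. Its prototype is Rubin's evaluation \cite{Ru} of Katz's $p$-adic $L$-function outside the range of interpolation.

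The closest earlier results are the explicit reciprocity laws for Iwasawa-theoretic Heegner classes. They are due to Castella and Hsieh \cite{CH} for ordinary $f$, and appear in \cite{JLZ} and \cite{BL} for finite slope. Under the hypotheses of these papers, (\ref{new}) amounts to comparing the reciprocity laws at $\p$ and $\pb$, and we regard it as implicit there. The vanishing of the Selmer group is known in many cases, see \cite{CH} and \cite{CD}. The classes in question are built by inverting $U_p$. Our argument does not use them. It covers every local type at $p$, supercuspidal included, as well as weight one and residually reducible $\rho_f$.

We outline the idea. The global classes form a Lagrangian plane in the four-dimensional quadratic space $H^1(M_\p,V)\oplus H^1(M_\pb,V)$. Such planes come in two projective lines, and the local $\varepsilon$-isomorphism of Nakamura \cite{Na} and Rodrigues Jacinto \cite{RJ} gives a coordinate on one of these lines. We prove that the global plane has coordinate $\pm\sL(f,\chi)/\sL(f,\chi^c)$. In weight two this follows from the $p$-adic Waldspurger formula of \cite{BDP} and \cite{LZZ} (Section \ref{sec:two}). Weight two points are dense in the big Hecke algebra, and this gives every weight, provided that the strict Selmer group vanishes (Section \ref{sec:family}). To remove that proviso, we twist by tame anticyclotomic characters whose first order effect on cohomology is prescribed in advance (Sections \ref{sec:aux} and \ref{sec:patch}).

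Several of these tools come from elsewhere. The $\varepsilon$-isomorphism is used to interpolate Lagrangians in \cite{BKNO}, and the universal eigenform is used to construct $p$-adic $L$-functions in \cite{Lo}. The pairing of Section \ref{sec:aux} is a tame height in the sense of Mazur and Tate \cite{MT}, described by Bockstein maps as in \cite{Ne}. Bockstein maps at auxiliary primes also replace big image hypotheses in the recent preprint \cite{HR}. The compactness argument is that of Taylor and Wiles; see \cite{Sw} for its use with Selmer groups.

\section{CM points and the measure}\label{sec:measure}
Let $E\subset\Cp$ be a sufficiently large finite extension of $\Q_p$, with integers $O$. Let $W$ be the ring of Witt vectors of $\bar{\mathbb F}_p$, and put $\tilde O=OW\subset\Cp$. For a complete local $O$-algebra $R$ put $\tilde R=R\hat\otimes_O\tilde O$. We write $\Fr$ for arithmetic Frobenius, and $\chi(\fa)=\chi(\Fr_\fa^{-1})$. An element $\sigma\in G_\Q$ acts on roots of unity by $b_\sigma\in\hat\Z^\times$. The roots $\zeta_n=e^{2\pi i/p^n}$ give a basis $\zeta$ of $\Z_p(1)$. Finally, $\Gamma^-$ is the Galois group of the anticyclotomic $\Z_p$-extension of $M$.

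\subsection{$p$-adic modular forms}
Katz's ring $\mathcal V$ of $p$-adic modular forms consists of functions of pairs $x=(A,i)$, where $A$ is an elliptic curve over a $p$-adic ring and $i:\mu_{Np^\infty}\hookrightarrow A$. Put $\langle b\rangle x=(A,i\circ b)$, and write $\langle b\rangle_p$ when $b$ acts on $\mu_{p^\infty}$ only. For a finite subgroup $C$ with quotient map $\pi$, put $x/C=(A/C,\pi i)$ if $C$ meets the image of $i$ trivially. The Frobenius lift is $\varphi(x)=(A/i(\mu_p),p^{-1}\pi i)$. It induces $q\mapsto q^p$.

A central character can be written uniquely as $\chi=\chi^\flat\cdot(\kappa\circ\cyc)$, with $\chi^\flat$ unramified at $\p$ and $\kappa$ a character of $\Z_p^\times$. The twist
\[F=\sum_{p\nmid n}\kappa(n)^{-1}a_nq^n\]
lies in $\mathcal V\otimes O$. Put $\Psi=(\kappa\circ\cyc)^2\,\cyc^{-1}\det\rho_f$, so that $\chi^\flat\chi^{\flat c}\Psi=1$. For $\ell\nmid Np$ we have
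\begin{equation}\label{eigen}
F(\langle b_\sigma\rangle x)=\Psi(\sigma)^{-1}F(x),\qquad\sum_{|C|=\ell}F(x/C)=\ell\kappa(\ell)^{-1}a_\ell F(x).
\end{equation}

\subsection{The measure}
A \emph{CM point} is a pair $x=(A,i)$ over $\bar\Q$ such that $A$ has normalized complex multiplication by an order of $M$ of conductor prime to $p$, and $i(\mu_{p^\infty})=A[\p^\infty]$. Through $\iota_p$ it is a canonical lift defined over $W$. The group $G_M^{\rm ab}$ acts on CM points, and inertia at $\p$ acts trivially. Put $\fa*x=x/A[\fa]$ for $\fa$ prime to $Np$ and to the conductor. The theory of complex multiplication gives
\begin{equation}\label{recip}
\varphi x=\Fr_\p x,\qquad \fa*x=\langle{\rm N}\fa\rangle\Fr_\fa x,\qquad\sigma x=\langle b_\sigma\rangle^{-1}x\quad\text{for $\sigma$ in inertia at $\pb$}.
\end{equation}
With the Haar measure of mass one, define
\begin{equation}\label{def}
\sL(f,\chi;x)=\int_{G_M}\chi^\flat(\sigma)F(\sigma x)\,d\sigma=\frac1{h_0}\sum_\fa\chi^\flat(\bar\fa)F(\fa*x).
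\end{equation}
By (\ref{eigen}) and (\ref{recip}), the integrand is invariant under both inertia groups above $p$, hence under an open subgroup of $G_M^{\rm ab}$. Here $h_0$ is the index of that subgroup and the $\Fr_\fa$ represent its cosets. The second equality follows from the same formulas.

The definition makes sense with coefficients in $O[[\Gamma^-]]$. Thus $\sL$ is an Iwasawa function on the twists of $\chi$ by characters of $\Gamma^-$. Up to the factor $h_0$ and the normalization of the reciprocity map, the sum in (\ref{def}) is the Mellin transform of \cite[\S8]{Br} when $x$ is the CM point chosen there. We allow every $x$.

Let $i'$ agree with $i$ on $\mu_N$ and identify $\mu_{p^\infty}$ with $A[\pb^\infty]$ in such a way that the Weil pairing $e_{p^n}(i(\zeta_n),i'(\zeta_n))$ is $\zeta_n$. Then $\bar x=c(A,i')$ is a CM point, and $x\mapsto\bar x$ is a bijection. When $f,\chi,x$ are understood, we write
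\[\sL=\sL(f,\chi;x),\qquad\sLb=\sL(f,\chi^c;\bar x).\]

\subsection{The known range}\label{sec:known}
Let $\chi$ have index $m\geq0$. Then $\kappa(n)^{-1}=n^m\nu(n)$ with $\nu$ of finite order, and $F=(q\,d/dq)^mf_\nu$ for the classical form $f_\nu=\sum_{p\nmid n}\nu(n)a_nq^n$. Write an algebraic differential on $A$ as $\Omega_p\omega_p=\Omega_\infty\omega_\infty$, where $\omega_p$ comes from $i$ and $\omega_\infty$ from a complex uniformization. Let $\delta_k^m$ be the Maass--Shimura operator. By \cite[Theorem 2.6.7]{Ka},
\begin{equation}\label{katz}
\frac{\sL(f,\chi;x)}{\Omega_p^{k+2m}}=\frac{\cP(f,\chi;x)}{\Omega_\infty^{k+2m}}\in\bar\Q,\qquad\text{where }\ \cP(f,\chi;x)=\frac1{h_0}\sum_\fa\chi^\flat(\bar\fa)\,\delta_k^mf_\nu(\fa*x,\omega_\infty).
\end{equation}
The number $\cP$ is the toric period of a decomposable vector, so Waldspurger's theorem \cite{Wa} gives
\begin{equation}\label{wald}
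\cP(f,\chi;x)^2=C(f,\chi;x)\,\Gamma(k+m)\Gamma(m+1)\,L(V,0),
\end{equation}
with $C(f,\chi;x)$ a product of local terms. These terms are made explicit for various $x$ in \cite{H10}, \cite{Br}, \cite{BDP} and \cite{Hs}. Those at $p$ and $\infty$ are non-zero: at $p$, the integrand of the local zeta integral is the characteristic function of $\Z_p^\times$. Varying $x$ translates the vector by $\mathrm{GL}_2(\mathbb A^{(p\infty)})$. Hence some $x$ has $C(f,\chi;x)\neq0$ if and only if
\[\tag{sign}\text{the local toric functional for $(f,\chi)$ on $\mathrm{GL}_2(\Q_\ell)$ is non-zero at every non-split prime $\ell$.}\]
This condition is unchanged when $\chi$ is replaced by $\chi^c$ or twisted by a character of $\Gamma^-$. If it fails, the measure is zero, so it is no restriction.

\section{Local and global pairings}\label{sec:pairings}
Let $\chi$ be arithmetic of index $m\in\Z$, and put $V^c=\rho_f\otimes\chi^c$. Fix a basis of $\wedge^2\rho_f$. Together with $\zeta$, the wedge product gives a perfect $G_M$-equivariant pairing $V\times V^c\to E(1)$, denoted by a dot. Let $T\subset V$ and $T^c\subset V^c$ come from one lattice in $\rho_f$ on which this pairing is integral.

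\subsection{Local pairings}
By local-global compatibility (\cite{Sa} at $p$), $V$ and $V^c$ are pure of weight $-1$ at every finite place. Hence their local cohomology vanishes away from $p$. At $p$, the groups $H^0$, $H^2$ and $D_{\rm cris}^{\varphi=1}$ vanish. The planes
\[H_\p=H^1(G_p,V),\qquad H_\pb=H^1(G_p,V^c)\]
are dual under the Tate pairing $\langle\ ,\ \rangle$.

Let $t$ be Fontaine's period attached to $\zeta$. For a de Rham character $\eta$ of $G_p$ of weight $j$, we identify $D_{\rm dR}(\eta)\otimes_E\Cp$ with $\Cp$ through $t^jD_{\rm dR}(\eta)\subset\bar\Q_pW\otimes E\to\Cp$. Apply this to $\chi$, $\chi^c$ and $\det\rho_f$. The de Rham modules of $V$ and $V^c$ are then both identified with $D=D_{\rm dR}(\rho_f)\otimes_E\Cp$, and $\wedge^2D=\Cp$. By the definition of the dual exponential \cite{BK},
\begin{equation}\label{tate}
\langle a,a'\rangle=\pm\log a\wedge\exp^*a'\ \text{ if }a\in H^1_f,\qquad\langle a,a'\rangle=\pm\exp^*a\wedge\log a'\ \text{ if }a'\in H^1_f.
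\end{equation}
The maps $\exp$ and $\exp^*$ form an exact sequence $0\to D/\Fil^0\to H_\p\otimes\Cp\to\Fil^0\to0$. It induces an isomorphism $\jmath:\wedge^2H_\p\otimes\Cp\to\wedge^2D=\Cp$. Put
\[\gamma(V)=\varepsilon(V)\,L_\p(V^c,0)/L_\p(V,0).\]
Here $\varepsilon(V)$ is the local constant at $s=0$ of the Weil--Deligne representation of $V|_{G_p}$, for the additive character $p^{-n}\mapsto\zeta_n$ and the self-dual measure. We have $\varepsilon(V)\varepsilon(V^c)=\pm1$. Let $\Gamma^*(j)$ be $(j-1)!$ for $j\geq1$ and $(-1)^j/(-j)!$ for $j\leq0$. We use the following case of Kato's local $\varepsilon$-conjecture.

\begin{epsthm}[\cite{Na}, \cite{RJ}]
Let $R$ be a reduced, flat, complete noetherian local $O$-algebra with the same residue field as $O$. Let $\mathbf V$ be a representation of $G_p$ on $R^2$. Then $\det\RG(G_p,\mathbf V)\otimes\tilde R$ has a trivialization which specializes to the de Rham $\varepsilon$-isomorphism at every point $R\to\bar\Q_p$ where $\mathbf V$ is de Rham.
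\end{epsthm}
Where $H^0$ and $H^2$ vanish, such a trivialization is a perfect alternating form $[\ ,\ ]$ on $H^1$. Our $V$ has weights $-m$ and $1-k-m$ at $\p$, and the definition of its de Rham $\varepsilon$-isomorphism \cite[\S2.1]{Na} reads
\begin{equation}\label{eps}
[a,a']=\pm\gamma(V)\,\Gamma^*(m+1)\Gamma^*(k+m)\,\jmath(a\wedge a')\qquad(a,a'\in H_\p).
\end{equation}

\subsection{The global Lagrangian}
Let $S$ be a finite $c$-stable set of primes of $M$. We require that it contain those dividing $Np$, the discriminant, and the conductors of $\chi$ and $x$, and that the $S$-class group be trivial. Let $G_S$ be the Galois group of the maximal extension of $M$ unramified outside $S$. The space $H=H^1(G_S,V)$ does not depend on $S$.

For a cocycle $y$ with values in $V$, the formula $y^c(\sigma)=\rho_f(c)y(c\sigma c)$ defines a cocycle with values in $V^c$. Let $y_\p$ and $y_\pb$ be the restrictions of $y$ and $y^c$ to $G_p$, and put $\loc y=(y_\p,y_\pb)$. Let $\Str\subset H$ be the kernel of $\loc$, and let $\Sel\subset H$ be the preimage of $H^1_f\oplus H^1_f$. On $H_\p\oplus H_\pb$ put
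\[B(u,u')=\langle u_\p,u'_\pb\rangle+\langle u'_\p,u_\pb\rangle .\]
Since $\det\rho_f(c)=\cyc(c)$, the two terms of $B(\loc y,\loc s)$ are the invariants of $y\cup s^c$ at $\p$ and $\pb$. By Poitou--Tate duality, $\loc H$ is a Lagrangian plane for $B$, and $\dim H^2(G_S,V)=\dim\Str$.

For $(L:L')\in\mathbb P^1(\Cp)$ put
\[\Pi(L:L')=\{u\in(H_\p\oplus H_\pb)\otimes\Cp\ :\ L'[u_\p,a]=L\langle a,u_\pb\rangle\text{ for all }a\in H_\p\}.\]
This plane is a graph over $H_\p$ if $L\neq0$, and over $H_\pb$ if $L'\neq0$. Taking $a=u_\p$ shows that it is Lagrangian. We want to prove that, with a sign independent of $y$ and $a$,
\[\tag{R}\sLb\,[y_\p,a]=\pm\sL\,\langle a,y_\pb\rangle\qquad\text{for all }y\in H,\ a\in H_\p .\]
An equivalent statement, free of signs, is that for all $y,y'\in H$ and $a,a'\in H_\p$,
\begin{equation}\label{square}
\sLb^2[y_\p,a][y'_\p,a']=\sL^2\langle a,y_\pb\rangle\langle a',y'_\pb\rangle .
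\end{equation}
We call $(f,\chi)$ \emph{generic} if $\rho_f|_{G_M}$ is absolutely irreducible and $\chi^2\neq(\chi^c)^2$. The first condition says that $f$ has no complex multiplication by $M$. The second is automatic unless $2m=-k$.

\section{Auxiliary anticyclotomic characters}\label{sec:aux}
In this section $\chi$ is arithmetic and $(f,\chi)$ is generic. Let $U$ be the group of $S$-units of $M$. Put $M_\infty=M(\mu_{p^\infty},U^{1/p^\infty})$, and let $\mathcal G\subset G_S$ be the subgroup fixing $M_\infty$. Call $\sigma\in\mathcal G$ \emph{admissible} if $1$ is not an eigenvalue of $\sigma$ on $V$. By duality the same then holds on $V^c$, so $c\sigma c$ is admissible too.

\begin{lemma}\label{exists}
Admissible elements exist.
\end{lemma}
\begin{proof}
Otherwise $\mathrm{tr}=1+\det$ on $\mathcal G$. As $\mathcal G$ is normal, $V|_{\mathcal G}$ is semisimple. Hence $V^{\mathcal G}\neq0$, and $V^{\mathcal G}=V$ by irreducibility. Thus $\det V$ is a character of $\Gal(M_\infty/M)$. An element which inverts $\mu_{p^\infty}$ acts by $-1$ on the abelian pro-$p$ group $\Gal(M_\infty/M(\mu_{p^\infty}))$. Therefore $\det V$ factors through $\Gal(M(\mu_{p^\infty})/M)$, and $\det V=\det V^c$. This contradicts $\chi^2\ne(\chi^c)^2$.
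\end{proof}

Call $y,s\in H$ \emph{orthogonal} if $\langle y_\p,s_\pb\rangle=\langle s_\p,y_\pb\rangle=0$. The class $y\cup s^c\in H^2(G_S,E(1))$ is then locally trivial, hence zero. Choose cocycles for $y$ and $s$, and a continuous cochain $\beta$ with $\partial\beta=y\cup s^c$. For admissible $\sigma$ put
\[\Phi_{y,s}(\sigma)=\beta(\sigma)+y(\sigma)\cdot\sigma(\sigma-1)^{-1}s^c(\sigma)\in E .\]

\begin{lemma}\label{versal}
There are admissible $\sigma_0,\dots,\sigma_d$ with the following property. For every alternating form $h$ on $H$ there is $\alpha\in E^{d+1}$ such that, for all orthogonal $y,s$ and all choices above,
\begin{equation}\label{match}
\sum_{i=0}^d\alpha_i\bigl(\Phi_{y,s}(\sigma_i)+\Phi_{y,s}(c\sigma_ic)\bigr)=h(y,s).
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the kernel of the action of $G_S$ on $V\oplus V^c$. It fixes $\mu_{p^\infty}$. The Lie algebra of $G_S/\mathcal N$ is reductive and acts semisimply. It has no invariants in $V$ or $V^c$, since these are irreducible of infinite image. By Lazard's theorem and \cite[Theorem 10]{HS}, $H^1(G_S/\mathcal N,V\oplus V^c)=0$. So restriction to $\mathcal N$ is injective on cohomology. As $V$ and $V^c$ are absolutely irreducible and not isomorphic, it follows that the image of the equivariant homomorphism
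\begin{equation}\label{eval}
\mathcal N\to\Hom(H,V)\oplus\Hom(H,V^c),\qquad\tau\mapsto\bigl(y\mapsto y(\tau),\ s\mapsto s^c(\tau)\bigr)
\end{equation}
spans the target over $E$.

Let $g=\tau\tau'\tau^{-1}\tau'^{-1}$ with $\tau,\tau'\in\mathcal N$. Then $g\in\mathcal G\cap\mathcal N$, and all our cocycles vanish at $g$. From $\beta(\tau\tau')=\beta(\tau)+\beta(\tau')-y(\tau)\cdot s^c(\tau')$ we obtain
\[\Phi_{y,s}(\sigma g)-\Phi_{y,s}(\sigma)=\beta(g)=k_g(y,s),\qquad\text{where }\ k_g(y,s)=y(\tau')\cdot s^c(\tau)-y(\tau)\cdot s^c(\tau').\]
The form $k_g$ is defined on all of $H\times H$, and it depends bilinearly on the images of $\tau$ and $\tau'$ under (\ref{eval}). Hence the $k_g$ span all bilinear forms on $H$. Since $\det\rho_f(c)=-1$, we have $k_{cgc}(y,s)=-k_g(s,y)$. So we may choose $g_1,\dots,g_d$ such that the $k_{g_i}+k_{cg_ic}$ span the alternating forms. Take $\sigma_0$ admissible and $\sigma_i=\sigma_0g_i$. Given $h$, write $h=\sum_{i\ge1}\alpha_i(k_{g_i}+k_{cg_ic})$ and put $\alpha_0=-\sum_{i\geq1}\alpha_i$.
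\end{proof}

After scaling $h$ we may, and always do, take $\alpha\in O^{d+1}$.

For each $n\geq1$, use Chebotarev's theorem to choose primes $\lambda_{0,n},\dots,\lambda_{d,n}\notin S$ of degree one, above distinct rational primes $\ell_{i,n}$. We require that they split completely in $M(\mu_{p^n},U^{1/p^n})$, and that suitable Frobenius elements $\Fr_{i,n}$ tend to $\sigma_i$ as $n\to\infty$. Let $S_n$ be the union of $S$, these primes, and their conjugates.

By class field theory there is a character $G_M\to\Z/p^n$ which is totally ramified at $\lambda_{i,n}$, unramified elsewhere, and trivial on the decomposition groups in $S$. Normalize it to be $1$ on the generator of tame inertia given by $\zeta$, and subtract its conjugate by $c$. Call the result $\xi_{i,n}$. Because $c$ inverts $\zeta$, it takes the value $1$ on the tame generator at both $\lambda_{i,n}$ and $\bar\lambda_{i,n}$. Put
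\[\Lambda=O[[X_0,\dots,X_d]],\qquad\Lambda_n=\Lambda/\bigl((1+X_i)^{p^n}-1\bigr)_i,\qquad\Xi_n=\prod_i(1+X_i)^{\xi_{i,n}}:G_{S_n}\to\Lambda_n^\times .\]
Then $\Xi_n\Xi_n^c=1$. We let $G_{S_n}$ act on $\Lambda_n$-algebras through $\Xi_n$. Given $\alpha$, the substitution $X_i\mapsto\alpha_iX$ makes $O_j=O[X]/(p^j,X^2)$ a $\Lambda_n$-algebra for $n\geq j$.

\begin{lemma}\label{first}
Let $h$ and $\alpha$ satisfy (\ref{match}). Let $y\in H^1(G_S,T)$ and $u\in H^1(G_p,T\oplus T^c)$. Suppose that for every $j$ there are arbitrarily large $n$ for which $y\bmod p^j$ lifts to a class in $H^1(G_{S_n},T\otimes O_j)$ with localization $\loc y+Xu$. Then
\[B(u,\loc s)=\pm h(y,s)\qquad\text{for every $s\in H$ orthogonal to $y$.}\]
\end{lemma}
\begin{proof}
Scale $s$ and $\beta$ so that they are integral, and so that $(\Fr-1)^{-1}s^c(\Fr)$ is integral for $\Fr=\Fr_{i,n}$ and $\Fr=c\Fr_{i,n}c$ with $n$ large. Put $\xi=\sum\alpha_i\xi_{i,n}$ and represent the lift by $y+Xy_1$. The cocycle condition is $\partial y_1=-\xi\cup y$. Hence
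\[\varpi=y_1\cup s^c-\xi\cup\beta\]
is a $2$-cocycle with values in $(O/p^j)(1)$, and its local invariants add up to zero.

The character $\xi$ vanishes on the decomposition groups in $S$. So the primes above $p$ contribute $B(u,\loc s)$. At the other primes of $S$ the class $s^c$ is torsion, so their contribution is killed by a power of $p$ independent of $j$ and $n$.

At a prime of $S_n\setminus S$ we have $s^c=\partial v$ with $v=(\Fr-1)^{-1}s^c(\Fr)$. There
\[\varpi+\partial(y_1\cup v)=-\xi\cup(y\cup v+\beta),\]
and $y\cup v+\beta$ is an unramified cocycle. Up to a universal sign, the invariant is the value of $\xi$ on the tame generator times the value of $y\cup v+\beta$ at $\Fr$. For large $n$ this is $\alpha_i\Phi_{y,s}(\sigma_i)$ at $\lambda_{i,n}$ and $\alpha_i\Phi_{y,s}(c\sigma_ic)$ at $\bar\lambda_{i,n}$, modulo $p^j$. Apply (\ref{match}) and let $j\to\infty$.
\end{proof}

We also need the behavior of the measure under these twists. For each $i$ choose a subgroup of $A$ of order $\ell_{i,n}$ other than $A[\lambda_{i,n}]$ and $A[\bar\lambda_{i,n}]$. Let $x_n$ be the quotient of $x$ by the product of these subgroups. Put $N_n=h_0\prod_i(\ell_{i,n}-1)$, with $h_0$ sufficiently divisible and independent of $n$.

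\begin{lemma}\label{norm}
There are $\Omega,\Omega'\in\tilde O^\times$ and elements $\theta_n\in\Omega\Lambda_n$, $\bar\theta_n\in\Omega'\Lambda_n$ whose values at each specialization $\xi$ of $\Xi_n$ are $N_n\sL(f,\chi\xi;x_n)$ and $N_n\sL(f,(\chi\xi)^c;\bar x_n)$. Moreover, for some $\mathcal E\in E^\times$,
\[\theta_n(0)\to\mathcal E\sL\quad\text{and}\quad\bar\theta_n(0)\to\mathcal E\sLb\qquad(n\to\infty).\]
\end{lemma}
\begin{proof}
Put $\theta_n=N_n\int\chi^\flat(\sigma)\Xi_n(\sigma)F(\sigma x_n)\,d\sigma$. The integrand is invariant under a subgroup of index dividing $N_n$, so $\theta_n\in\tilde\Lambda_n$. Since $\Xi_n(\Fr_\p)=1$, the Frobenius of $\tilde O/O$ multiplies $\theta_n$ by a unit of $O$ independent of $n$. This gives $\Omega$.

Let $\ell=\lambda\bar\lambda$ be one of the $\ell_{i,n}$. Inertia at $\lambda$ fixes $x$ and permutes transitively the $\ell-1$ subgroups allowed in the choice of $x_n$. Remove the terms $\lambda*x$ and $\bar\lambda*x$ from the Hecke relation (\ref{eigen}) and apply (\ref{recip}). Doing this for one prime at a time, we find
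\[\theta_n(0)=h_0\,\sL\prod_\ell\kappa(\ell)^{-1}\bigl(\ell a_\ell-\chi(\lambda)^{-1}-\chi(\bar\lambda)^{-1}\bigr).\]
Now $\ell_{i,n}\to1$ in $\Z_p$, and $\chi\chi^c\det\rho_f=\cyc$. So the $i$-th factor tends to $-\chi(\sigma_i)\det(1-\sigma_i^{-1}|V)$, which is not zero.

The element $\bar\theta_n$ is treated in the same way. The expression in parentheses is symmetric in $\chi$ and $\chi^c$. The point $\bar x_n$ differs from the corresponding quotient of $\bar x$ only by $\langle\prod_i\ell_{i,n}\rangle_p^{-1}$, which tends to the identity. Hence the limit factor is the same.
\end{proof}

\section{Heegner points in weight two}\label{sec:two}
\begin{prop}\label{two}
Relation {\rm(R)} holds if $k=2$, $m=-1$ and $(f,\chi)$ is generic.
\end{prop}
Twisting $f$ by a Dirichlet character of $p$-power conductor, and $\chi$ by its inverse, does not affect (R). So we may assume that $\chi=\cyc\cdot\chi_0$, with $\chi_0=\chi^\flat$ of finite order and unramified at $\p$. We may also assume that $f$ is new at $p$, of level $Np^r$. Let $\psi_p$ be the $p$-part of $\psi$. Let $f'$ be the $p$-new form, again of level $Np^r$, with coefficients $\psi_p(n)^{-1}a_n$ for $p\nmid n$. Then
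\[V=\rho_f(1)\otimes\chi_0,\qquad V^c=\rho_{f'}(1)\otimes\chi_1,\]
where $\chi_1(\sigma)=\chi_0^c(\sigma)\psi_p(b_\sigma)^{-1}$ is unramified at $\p$.

Let $X_r$ be the complete modular curve over $\Q$ for pairs $(A,\mu_{Np^r}\hookrightarrow A)$. Put $\omega_f=f\,dq/q$. Let $I_f(P)=\log_{\omega_f}(P-\infty)$ be the $p$-adic abelian integral, and define $I_{f'}$ likewise. These integrals vanish at the cusps, by the Manin--Drinfeld theorem. The next lemma is a form of the formula of \cite{BDP} and \cite{LZZ}, and we include a proof.

\begin{lemma}\label{bdp}
We have $\int\chi_0(\sigma)I_f(\sigma x)\,d\sigma=L_\p(V,0)\,\sL$ and $\int\chi_1(\sigma)I_{f'}(\sigma\bar x)\,d\sigma=L_\p(V^c,0)\,\sLb$.
\end{lemma}
\begin{proof}
Let $Q$ be the Hecke polynomial of $f$ at $p$, so that $L_\p(V,0)^{-1}=Q(\chi_0(\p)/p)$. On $X_{r+2}$, the differential of the $p$-depleted form is $\omega=Q(\varphi^*/p)\omega_f$. Its abelian integral is $I=Q(\varphi^*/p)I_f$.

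On the component of the ordinary locus containing $\infty$, the series $F=\sum_{p\nmid n}n^{-1}a_nq^n$ is a function with $dF=\omega$. Abelian integrals are analytic on open discs \cite[\S3]{KRZ}, so $I-F$ is constant on each residue disc. Since $U_p\omega=0$ and $U_pF=0$, both $I$ and $F$ have sum zero over every fiber of $\varphi$. The $p$ points of such a fiber lie in a single residue disc. Hence $I=F$. The first formula now follows from $\varphi x=\Fr_\p x$, and the second is the first applied to $(f',\chi_1,\bar x)$.
\end{proof}

\begin{lemma}\label{al}
We have $\int\chi_0^c(\sigma)I_f(\sigma cx)\,d\sigma=\pm\varepsilon(V)L_\p(V^c,0)\,\sLb$.
\end{lemma}
\begin{proof}
Define an automorphism $w$ of $X_r$ by $w(A,i)=(A/i(\mu_{p^r}),i'')$. Here $i''=\pi i$ on $\mu_N$, and $i''(\zeta_r)=\pi(P)$ for any $P$ with $e_{p^r}(i(\zeta_r),P)=\zeta_r$. The definitions give
\[w\sigma=\sigma\langle b_\sigma\rangle_pw\quad(\sigma\in G_\Q),\qquad c\,wx=\varphi^{-r}\bar x=\Fr_\p^{-r}\bar x .\]

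Like the Hecke correspondences, $w$ transports the tame level structure by the quotient map. Use the adelic description in which Hecke operators are sums of integral matrices. Then $\omega_{f'}$ generates the unitary representation $\pi_{f'}$, and, up to signs, $w$ is the matrix $\bigl(\begin{smallmatrix}0&1\\-p^r&0\end{smallmatrix}\bigr)$ placed at $p$. By the local functional equation, the normalized Whittaker newvector takes the value $\pm\varepsilon(\frac12,\pi_{f',p})$ at this matrix. With \cite{Sa} we get
\[w^*\omega_{f'}=\pm\varepsilon(\rho_{f'}(1))\,\omega_f .\]
It follows that
\[\varepsilon(\rho_{f'}(1))\,I_f(\sigma cx)=\pm\psi_p(b_\sigma)^{-1}I_{f'}(\sigma\Fr_\p^{-r}\bar x),\]
with a sign independent of $\sigma$. Integrate against $\chi_0^c$ and apply Lemma \ref{bdp}. It remains to note that $\varepsilon(\rho_{f'}(1))\chi_1(\p)^r=\varepsilon(V^c)=\pm\varepsilon(V)^{-1}$.
\end{proof}

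\begin{proof}[Proof of Proposition \ref{two}]
We may assume that $(\sL,\sLb)\neq(0,0)$. The differential $\omega_f$ determines a quotient $V_p\mathrm{Jac}(X_r)\otimes E\to\rho_f(1)$. Let $\mathrm{Kum}(P)$ be the image of the Kummer class of $P-\infty$, and put
\[z=\int\chi_0(\sigma)\,\mathrm{Kum}(\sigma x)\,d\sigma\in\Sel .\]
Identify $D/\Fil^0$ with $\Cp$ by means of $\omega_f$. The Bloch--Kato logarithm of a Kummer class is the abelian logarithm \cite[3.10.1]{BK}. So the two lemmas give
\[\log z_\p=L_\p(V,0)\sL,\qquad\log z_\pb=\pm\varepsilon(V)L_\p(V^c,0)\sLb .\]
Thus $\loc z\neq0$ and $\sLb\,\gamma(V)\log z_\p=\pm\sL\log z_\pb$. By (\ref{tate}) and (\ref{eps}), $\loc z$ lies in $\Pi=\Pi(\pm\sL:\sLb)$ for one choice of sign.

Next we prove the Kolyvagin-type statement $\Sel=Ez$. The class
\[z_n=N_n\int\chi_0(\sigma)\Xi_n(\sigma)\,\mathrm{Kum}(\sigma x_n)\,d\sigma\]
is a multiple of a corestriction, so it lies in $H^1(G_{S_n},T\otimes\Lambda_n)$. Its localization lies in $(H^1_f\oplus H^1_f)\otimes\Lambda_n$. The function $\mathrm{Kum}$ satisfies (\ref{eigen}). As in Lemma \ref{norm}, we therefore have $z_n(0)=\mathcal E_nz$ with $\mathcal E_n\to\mathcal E\neq0$, up to torsion. This torsion is bounded by the finite group $H^0(G_M,V/T)$.

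Let $h$ be any alternating form on $H$, with $\alpha$ as in (\ref{match}). By compactness, the coefficients of $X$ in $\loc z_n$ converge along a subsequence. So Lemma \ref{first} applies to a non-zero multiple of $z$, with $u\in H^1_f\oplus H^1_f$. Any two Selmer classes are orthogonal, and we obtain $h(z,\Sel)=0$. As $h$ is arbitrary, $\Sel=Ez$.

An isotropic line in a split quadratic space of dimension four lies in exactly two Lagrangians. For $\loc z$, one of them is $H^1_f\oplus H^1_f$. This is not $\Pi$, which is a graph. It is not $\loc H$ either, since $\dim\Sel=1$. Hence $\loc H\otimes\Cp=\Pi$, which is (R).
\end{proof}

\section{Passage to arbitrary weight}\label{sec:family}
\begin{prop}\label{cond}
Relation {\rm(R)} holds if $\chi$ is arithmetic, $(f,\chi)$ is generic, and $\Str=0$.
\end{prop}
\begin{proof}
\emph{The Hecke algebra.} Let $\mathbf h$ be the inverse limit over $r$ of the $O$-algebras generated on $S_2(\Gamma_1(Np^r))$ by the diamond operators and the $T(n)$ with $p\nmid n$. This algebra is the same in every weight $\geq2$ \cite[Theorem 3.2]{H88}. So $f$ defines a homomorphism $\mathbf h\to O$. For $k=1$, apply this modulo each power of $p$, after multiplying $f$ by an Eisenstein series congruent to $1$.

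The local factors of $\mathbf h$ are noetherian, being topologically generated by the $U_\ell$ with $\ell\mid N$ over pseudo-deformation rings. An element killed by all weight two eigensystems is nilpotent. Indeed, on the forms belonging to one newform it acts through the tame oldspace, whose dimension is at most $N$. Let $R_0$ be the quotient of $\mathbf h$ by a minimal prime contained in the kernel of $f$. The weight two points are then Zariski dense in $\mathrm{Spec}\,R_0$.

\emph{A free representation.} Write the Galois representation $\rho$ over $\mathrm{Frac}\,R_0$ in an eigenbasis for $c$. The functions $\rho_{11}$, $\rho_{22}$ and $\rho_{12}(\sigma)\rho_{21}(\tau)$ are continuous with values in $R_0$, see \cite{Wi}. As $\rho_f$ is irreducible, some $g_0=\rho_{12}(\sigma)\rho_{21}(\tau)$ is non-zero at $f$. Rescale the basis so that $\rho_{12}(\sigma)=1$ for this $\sigma$. The values of $\rho_{12}$ and $\rho_{21}$ then span finite modules $J_+\subset g_0^{-1}R_0$ and $J_-\subset R_0$.

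If $J_+J_-=R_0$, take $g_0$ to be a unit and put $R_1=R_0$. Otherwise let $R_1$ be the ring of two-sided series $\sum_{n\in\Z}r_nY^n$ with $r_{\pm n}\in J_\pm^n$ for $n\geq0$. Products converge, because $J_+J_-$ lies in the maximal ideal. This ring is a quotient of a power series ring over $R_0$, the variables being sent to generators of $J_+Y$ and $J_-Y^{-1}$. It carries the representation
\[\begin{pmatrix}\rho_{11}&\rho_{12}Y\\ \rho_{21}Y^{-1}&\rho_{22}\end{pmatrix}.\]
A $\bar\Q_p$-point of $R_0$ with $g_0\neq0$ extends to $R_1$ by giving $Y$ any value in the non-empty annulus $|J_-|<|Y|<|J_+|^{-1}$. If a series vanishes on this annulus, all its coefficients vanish at the point. In either case, then, $R_1$ carries a representation $\boldsymbol\rho$ on $R_1^2$, has a point giving $\rho_f$, and has a dense set of weight two points with $g_0\neq0$.

\emph{The family.} Put $R=R_1[[\Gamma^-]]$. Let $\boldsymbol\chi$ be the product of $\chi$, of $(\det\rho_f/\det\boldsymbol\rho)^{1/2}$, and of the tautological character of $\Gamma^-$. It is central for $\boldsymbol\rho$, and $\mathbf V=\boldsymbol\rho\otimes\boldsymbol\chi$ specializes to $V$ at a point $\mathfrak q$.

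Inertia at $\p$ has open image in $\Gamma^-$. So above each weight two point of $R_1$ there are infinitely many points of $R$ at which $\boldsymbol\chi$ has index $-1$. Call these points \emph{good}. An element of $R$ that vanishes at all good points is zero. The same is true in $\tilde R$, because the set of good points is stable under $\Gal(\bar\Q_p/E)$. In particular $R$ is reduced and flat over $O$.

The series $\sum_{p\nmid n}T(n)q^n$ lies in $\mathcal V\hat\otimes\mathbf h$, since any linear form on a finite level quotient of $\mathbf h$ sends it to the depletion of a classical form; compare \cite{Lo}. Hence (\ref{def}) defines elements of $\tilde R[1/p]$ which interpolate $\sL$ and $\sLb$.

Since $\Str=0$, the groups $H^0(G_S,V)$ and $H^2(G_S,V)$ vanish. Choose $g\in pR$, non-zero at $\mathfrak q$, such that the following holds over $R[1/g]$. The perfect complexes $\RG(G_S,\mathbf V)$, $\RG(G_p,\mathbf V)$ and $\RG(G_p,\mathbf V^c)$ are free modules placed in degree one, and every point is generic. These are open conditions satisfied at $\mathfrak q$.

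By the theorem of Section \ref{sec:pairings}, the difference of the two sides of (\ref{square}), evaluated on bases of these modules, is an element of $\tilde R[1/g]$. By Proposition \ref{two} it vanishes at every good point with $g\neq0$. So it is zero, and we specialize at $\mathfrak q$.
\end{proof}

\section{Vanishing of the strict Selmer group}\label{sec:patch}
\begin{prop}\label{key}
Let $\chi$ be arithmetic and $(f,\chi)$ generic. Suppose that $(\sL,\sLb)\neq(0,0)$. Then $\Str=0$, and $\loc H\otimes\Cp=\Pi(\pm\sL:\sLb)$ for one choice of sign. In particular, {\rm(R)} holds for all generic arithmetic $(f,\chi)$ and all $x$.
\end{prop}
\begin{proof}
We use the objects of Section \ref{sec:aux}.

\emph{Step 1: a limit complex.} Represent $\RG(G_{S_n},T\otimes\Lambda_n)$ by a minimal complex $K_n$ of finite free $\Lambda_n$-modules in degrees $0,1,2$. Represent $\RG(G_S,T)$ and $\RG(G_p,T\oplus T^c)$ by finite free $O$-complexes $K$ and $K_{\rm loc}$. Inflation and localization give chain maps
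\[K\to K_n/(X_0,\dots,X_d),\qquad K_n\to K_{\rm loc}\otimes\Lambda_n .\]
Up to a shift, the cone of the first map is the sum of the complexes $\Fr-1:T(-1)\to T(-1)$ over the $2d+2$ primes of $S_n\setminus S$. Hence the ranks of $K_n$ are bounded. As the $\sigma_i$ are admissible, the cohomology of the cone is killed by a fixed power of $p$ for large $n$.

Pass to a subsequence on which the ranks are constant. Lift all matrices, as well as $\theta_n/\Omega$ and $\bar\theta_n/\Omega'$, to the compact ring $\Lambda$, and pass to a subsequence on which they converge. We obtain a complex $K_\infty$ over $\Lambda$, a chain map $K_\infty\to K_{\rm loc}\otimes\Lambda$, and elements $\theta,\bar\theta\in\tilde\Lambda$ with
\[(\theta(0),\bar\theta(0))=\mathcal E\cdot(\sL,\sLb).\]
We also obtain a map $K\to K_\infty/(X_0,\dots,X_d)$ compatible with localization. It is a quasi-isomorphism after inverting $p$, since the bound on the cones passes to the limit.

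Extend the map from $1$-cocycles of $K_{\rm loc}$ to $H_\p\oplus H_\pb$ linearly to $K_{\rm loc}^1$. This defines $v_\p$ and $v_\pb$ for every $v$ in $K_n^1$ or $K^1_\infty$.

\emph{Step 2: the relation in the limit.} Let $r_2$ be the rank of $K_n^2$. For a set $J$ of $r_2+1$ basis vectors of $K_n^1$, let $v_J$ be the cocycle given by Cramer's rule. Its coordinates are the signed $r_2\times r_2$ minors of the corresponding columns of $K^1_n\to K^2_n$.

Let $\xi$ be a specialization of $\Xi_n$. The pair $(f,\chi\xi)$ is generic, since a non-trivial $\xi$ has odd order and is ramified outside $S$. If $H^2(G_{S_n},V\otimes\xi)\neq0$, every $v_J$ vanishes at $\xi$. Otherwise Proposition \ref{cond} applies to $(f,\chi\xi,x_n)$. In both cases (\ref{square}) holds at $\xi$ for $y=v_J$ and $y'=v_{J'}$, with $\theta_n,\bar\theta_n$ in place of $\sL,\sLb$. So it holds in $\tilde\Lambda_n[1/p]$. The denominators are independent of $n$, so it holds in the limit. As $\tilde\Lambda$ is a domain, there is a single sign $\epsilon$ such that
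\begin{equation}\label{limit}
\bar\theta\,[v_\p,a]=\epsilon\,\theta\,\langle a,v_\pb\rangle\qquad(a\in H_\p)
\end{equation}
for all the cocycles $v=v_J$ of $K_\infty$. Put $\Pi=\Pi(\epsilon\sL:\sLb)$.

\emph{Step 3: restriction to a line.} Let $h$ be an alternating form on $H$ whose radical meets $\Str$ trivially. Since $\dim H=\dim\Str+2$, the space
\[\Str^\perp=\{y\in H:h(y,\Str)=0\}\]
has dimension two. Choose $\alpha$ as in (\ref{match}). Map $\Lambda$ to the discrete valuation ring $\mathcal O=O[[X]]_{(X)}$ by $X_i\mapsto\alpha_iX$, and put $\mathbf H=H^1(K_\infty\otimes\mathcal O)$. Since $H^0(G_S,V)=0$, this module is free, and $\mathbf H/X\mathbf H\subset H$.

Let $\mathbf y\in\mathbf H$ have reduction $y$ and localization $\loc y+Xu+\cdots$. We claim that
\begin{equation}\label{deriv}
B(u,\loc s)=\pm h(y,s)\qquad\text{for all $s$ orthogonal to $y$.}
\end{equation}
The claim is unchanged when $\mathbf y$ is multiplied by a unit of $\mathcal O$. So we may assume that $\mathbf y$ is represented by a cocycle over $O[[X]]$ whose class modulo $X$ comes from $H^1(G_S,T)$. For each $j$ and all large $n$ in our subsequence, the complexes $K_\infty\otimes O_j$ and $K_n\otimes O_j$ coincide, together with their chain maps. Thus Lemma \ref{first} proves the claim.

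Taking $s\in\Str$ in (\ref{deriv}) gives $\mathbf H/X\mathbf H\subset\Str^\perp$. On the other hand, the Euler characteristic gives $\operatorname{rank}\mathbf H=2+\operatorname{rank}H^2(K_\infty\otimes\mathcal O)$. It follows that
\[\mathbf H/X\mathbf H=\Str^\perp\]
and that $H^2(K_\infty\otimes\mathcal O)$ is torsion. The $v_J$ therefore span the cocycles over $\mathrm{Frac}\,\mathcal O$, and (\ref{limit}) holds for every element of $\mathbf H$.

\emph{Step 4: two choices of $h$.} Note that a space $Z\oplus Ey'$ always carries an alternating form whose radical meets $Z$ trivially. One takes a symplectic form on whichever of $Z$ and $Z\oplus Ey'$ has even dimension.

Let $y\in H\setminus\Str$, and write $H=Ey\oplus\Str\oplus Ey'$. Choose $h$ as just described on $\Str\oplus Ey'$, with $y$ in the radical. Then $y\in\Str^\perp$, so $y$ lifts to $\mathbf H$. At $X=0$, relation (\ref{limit}) gives $\loc y\in\Pi$. Hence $\loc H\otimes\Cp=\Pi$.

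Suppose now that $\Str=Es\oplus Z$ with $s\neq0$. Let $h$ be the orthogonal sum of a symplectic form on $Es\oplus Ey$ and a form as above on $Z\oplus Ey'$. Then $s\in\Str^\perp$, so $s$ lifts to an element of $\mathbf H$, with localization $Xu+\cdots$. Dividing (\ref{limit}) by $X$ and setting $X=0$, we get $u\in\Pi$. As $\Pi$ is Lagrangian and contains $\loc y$, we have $B(u,\loc y)=0$. But (\ref{deriv}) gives $B(u,\loc y)=\pm h(s,y)\neq0$. This contradiction shows that $\Str=0$.
\end{proof}

\section{Main theorem}\label{sec:main}
Let $\chi$ have index $m\leq-k$, so that $m^*=-k-m\geq0$. At $\p$, the weights of $V$ are positive and those of $V^c$ are not. Hence
\[\log:H_\p\otimes\Cp\to D\qquad\text{and}\qquad\exp^*:H_\pb\otimes\Cp\to D\]
are isomorphisms, and $\Sel=\{y\in H:y_\pb=0\}$.

Suppose that $\Sel=0$. Then $y\mapsto\exp^*y_\pb$ identifies $H\otimes\Cp$ with $D$. As $\loc H$ is isotropic, (\ref{tate}) gives $\log y_\p\wedge\exp^*y_\pb=0$ for every $y\in H\otimes\Cp$. An endomorphism for which every vector is an eigenvector is a scalar. So there is a unique $\Reg(V)\in\Cp$ with
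\[\log y_\p=\Reg(V)\cdot\exp^*y_\pb\qquad(y\in H).\]

\begin{main}
Assume {\rm(ord)}. Let $f$ be an eigen-cusp form of weight $k\geq1$ and arbitrary level and nebentypus, without complex multiplication by $M$. Let $\chi$ be an arithmetic central character of index $m\leq-k$ and arbitrary conductor, satisfying {\rm(sign)}. Let $x$ be any CM point, and let $\Omega_p,\Omega_\infty$ be the periods of $\bar x$.
\begin{enumerate}
\item If $L(V,0)\neq0$, then $\Sel=0$ and
\[\frac{\sL(f,\chi;x)}{\Omega_p^{k+2m^*}}=\pm\Reg(V)\,\frac{\gamma(V)}{\Gamma(k+m^*)\Gamma(m^*+1)}\,\frac{\cP(f,\chi^c;\bar x)}{\Omega_\infty^{k+2m^*}} .\]
Consequently,
\[\left(\frac{\sL(f,\chi;x)}{\Omega_p^{k+2m^*}}\right)^2=\Reg(V)^2\,\frac{\gamma(V)^2\,C(f,\chi^c;\bar x)}{\Gamma(k+m^*)\Gamma(m^*+1)}\,\frac{L(V,0)}{(\Omega_\infty^{k+2m^*})^2} .\]
\item If $L(V,0)=0$ and $\sL(f,\chi;x)\neq0$, then $\dim\Sel=2$, and $y\mapsto\log y_\p$ is an isomorphism $\Sel\otimes\Cp\cong D$.
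\end{enumerate}
\end{main}
\begin{proof}
The pair $(f,\chi)$ is generic, because $2m\neq-k$. The character $\chi^c$ has index $m^*\geq0$, and $L(V^c,0)=L(V,0)$. So $\sLb$ is given by (\ref{katz}) and (\ref{wald}).

(1) By Section \ref{sec:known}, some CM point has $\sLb\neq0$. Apply Proposition \ref{key} to that point. It shows that $\Str=0$ and that $\loc H$ is a graph over $H_\pb$. Hence $\Sel=0$.

Now return to the given $x$, for which (R) holds. We have $\Gamma^*(m+1)=\pm1/\Gamma(k+m^*)$ and $\Gamma^*(k+m)=\pm1/\Gamma(m^*+1)$. By (\ref{tate}) and (\ref{eps}), relation (R) becomes
\[\frac{\sLb\,\gamma(V)\,\Reg(V)}{\Gamma(k+m^*)\Gamma(m^*+1)}\,\exp^*y_\pb\wedge\log a=\pm\sL\,\exp^*y_\pb\wedge\log a .\]
Choose $y$ and $a$ for which the wedge product is non-zero. Then (\ref{katz}) gives the first formula, and (\ref{wald}) gives the second.

(2) Here $\sLb=0$ and $\sL\ne0$. By Proposition \ref{key}, $\loc$ is injective with image $H_\p\oplus0$. Thus $\Sel=H\cong H_\p$.
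\end{proof}

\begin{remark}
(1) Proposition \ref{key} also applies in the other two ranges, for generic $(f,\chi)$. If $m\geq0$ and $\sL\neq0$, it gives $\Sel=0$. If $-k<m<0$ and $\sL\neq0$, it gives $\dim\Sel=1$, with non-zero localization at $\p$. In all three ranges, then, the pair $(\sL,\sLb)$ determines the global plane up to sign whenever it is non-zero.

(2) If $f$ has complex multiplication by $M$, then $V$ is a sum of two conjugate self-dual characters. The $L$-function factors into Hecke $L$-functions, which is the setting of \cite{Ka} and \cite{Ru}. When $\Sel=0$, isotropy in each summand forces $\Reg(V)=0$, so this case is degenerate.

(3) We do not treat $p=2$, and we do not determine the sign in the unsquared formula. Nor do we prove that $\Reg(V)\neq0$ for an individual $\chi$. However, suppose that neither $\sL$ nor $\sLb$ vanishes identically on the twists of $\chi$ by characters of $\Gamma^-$. Each then has finitely many zeros there. So for all but finitely many twists of index $\leq-k$, part (1) of the theorem applies and the regulator is non-zero.
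\end{remark}

\end{document}
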